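\documentclass{amsart}

\begin{document}

\title[2-LOCAL DERIVATIONS AND THE SPECTRAL THEOREM]
{2-LOCAL DERIVATIONS ON VON NEUMANN ALGEBRAS VIA THE SPECTRAL THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using only the spectral theorem, that 2-local
derivations on a von Neumann algebra, semi-finite or not, are derivations.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns 2-local derivations, that is, maps of an algebra into
itself which agree with some derivation on each pair of elements. Neither
linearity nor continuity is assumed, and the question is whether such a map
has to be a derivation.

The notion is due to P. \v{S}emrl \cite{S}, who gave a positive answer for
$B(H)$ with $H$ separable and infinite-dimensional. Matrix algebras were
treated in \cite{KK}, and arbitrary Hilbert spaces in \cite{AK}.

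Sh. Ayupov and F. Arzikulov \cite{AA} settled the case of semi-finite von
Neumann algebras. Their brief computation with a trace rests on two
substantial theorems: the Kadison--Sakai theorem that derivations of von
Neumann algebras are inner, and Bre\v{s}ar's theorem \cite{Bre} that Jordan
derivations of semi-prime algebras are derivations. Algebras of type III were
added in \cite{AK2} by means of a Gleason theorem for signed measures.

Two recent preprints cover all $C^*$-algebras. W. Huang, J. Li and S. Li
\cite{HLL} use spatial implementation of derivations, Mazur's
differentiability theorem, GNS representations and Bre\v{s}ar's theorem.
Y. Tian and J. Xu \cite{TX}, who also treat weak-2-local derivations, pass to
matrix algebras by Kadison's transitivity theorem. There they apply the trace
argument and Herstein's theorem \cite{H} on Jordan derivations.

Below we prove the theorem of \cite{AA} from the spectral theorem alone.
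Innerness and continuity of derivations, traces, representation theory and the
theorems on Jordan derivations are all unnecessary, and so is
semi-finiteness. We write two given elements in the form $\lambda 1+ch+hd$ with
a common $h$. Additivity and the product rule are then both obtained by
differentiating this expression.

What is new is the proof, not the statement, and its ingredients have
precedents. Pairing the variable with one well-chosen element goes back to
\cite{S}; the version closest to ours is \cite[Lemma 2.6]{HLL}. Applying the
product rule to a factorization, in order to discard terms, is a standard
device, used for instance in \cite[Lemma 3.1]{TX}. Our Lemma is an elementary
substitute for Kadison's description of the kernel of a pure state (see the
final Remark), and its projections imitate the excision of states \cite{AAP}.
The skew-symmetry in the last step is familiar from \cite{H,Bre}.

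\section{Preliminaries}

Throughout, $M$ is a von Neumann algebra with identity $1$.

\medskip

{\it Definition.} By a derivation we mean a linear map $D:M\to M$ satisfying
the product rule $D(xy)=D(x)y+xD(y)$. A 2-local derivation is a map
$\Delta:M\to M$ such that each pair $x,y\in M$ admits a derivation $D_{x,y}$
which coincides with $\Delta$ at $x$ and at $y$.

\medskip

Derivations vanish on $\mathbb{C}1$. From this, and from the pairs
$(x,\lambda x)$ and $(x,x^2)$, we get
\begin{equation}\label{basic}
\Delta(\lambda 1)=0,\qquad \Delta(\lambda x)=\lambda\Delta(x),\qquad
\Delta(x^2)=\Delta(x)x+x\Delta(x)
\end{equation}
for every 2-local derivation $\Delta$ and all $x\in M$,
$\lambda\in\mathbb{C}$.

We shall use the following consequence of the spectral theorem. Given
$z=z^*\in M$, a non-zero projection $p\in M$ and $\varepsilon>0$, there are a
non-zero projection $q\le p$ in $M$ and $t\in\mathbb{R}$ with
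\begin{equation}\label{cut}
\|q(z-t1)q\|\le\varepsilon .
\end{equation}
Namely, regard $pzp$ as an element of $pMp$, take $t$ in its spectrum, and let
$q$ be its spectral projection for $[t-\varepsilon,t+\varepsilon]$. Note that
\eqref{cut} remains true when $q$ is replaced by a smaller projection.

\section{2-local derivations on von Neumann algebras}

For $h\in M$ consider the linear subspace
$$
V_h=\{ch+hd:\ c,d\in M\}.
$$

{\bf Lemma.} {\it For any $x,y,b\in M$ with $b\ne0$ there is $h\in M$ such that
$x,y\in\mathbb{C}1+V_h$ and $b\notin V_h$.}

\medskip

{\it Proof.} After multiplying $b$ by a scalar, we may assume that the spectral
projection $p$ of $\operatorname{Re}b$ for $[1,\infty)$ is non-zero. Let $S$
consist of the real and imaginary parts of $x$ and $y$. Starting from $p$, and
applying \eqref{cut} at the $n$-th stage to each element of $S$ in turn, we find
non-zero projections $p\ge p_1\ge p_2\ge\cdots$ and real numbers $t_n(z)$ with
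$$
\|p_n(z-t_n(z)1)p_n\|\le4^{-n}\qquad(z\in S,\ n\ge1).
$$
Put
$$
p_0=1,\qquad e_n=p_n-p_{n+1},\qquad h=\sum_{n\ge0}2^{-n}e_n .
$$
The projections $e_n$ are mutually orthogonal, so $he_n=e_nh=2^{-n}e_n$ and
$\|hp_n\|=\|p_nh\|\le2^{-n}$. Hence $\|p_nvp_n\|\to0$ for every $v\in V_h$. On
the other hand, for $n\ge1$ we have $p_n(\operatorname{Re}b)p_n\ge p_n$, and so
$\|p_nbp_n\|\ge1$. Thus $b\notin V_h$.

Now fix $z\in S$. For $m\ge n\ge1$, compression by $p_m\neq0$ gives
$|t_n(z)-t_m(z)|\le4^{-n}+4^{-m}$. So $t_n(z)$ has a limit $t$, and $w=z-t1$
satisfies $\|p_nwp_n\|\le2\cdot4^{-n}$ for $n\ge1$. As $e_n,p_{n+1}\le p_n$,
the series
$$
c=\sum_{n\ge0}2^np_nwe_n,\qquad d=\sum_{n\ge0}2^ne_nwp_{n+1}
$$
converge in norm, and
$$
ch+hd=\sum_{n\ge0}(p_nwe_n+e_nwp_{n+1})
=\sum_{n\ge0}(p_nwp_n-p_{n+1}wp_{n+1})=w .
$$
Therefore the subspace $\mathbb{C}1+V_h$ contains $S$, and with it $x$ and $y$.
$\triangleright$

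\medskip

{\bf Theorem.} {\it On any von Neumann algebra $M$, in particular on a
semi-finite one, each 2-local derivation $\Delta:M\to M$ is a derivation.}

\medskip

{\it Proof.} If $z=\lambda1+ch+hd$, then the derivation $D=D_{h,z}$ gives
\begin{equation}\label{exact}
\Delta(z)=D(c)h+c\Delta(h)+\Delta(h)d+hD(d).
\end{equation}
Writing $\equiv$ for equality modulo $V_h$, we obtain
\begin{equation}\label{key}
\Delta(\lambda1+ch+hd)\equiv c\Delta(h)+\Delta(h)d
\qquad(\lambda\in\mathbb{C},\ c,d,h\in M).
\end{equation}

{\it Additivity.} Suppose that $b=\Delta(x+y)-\Delta(x)-\Delta(y)\ne0$, and
take $h$ from the Lemma. Write $x=\lambda1+ch+hd$ and $y=\lambda'1+c'h+hd'$.
By \eqref{key},
$$
\Delta(x+y)\equiv(c+c')\Delta(h)+\Delta(h)(d+d')\equiv\Delta(x)+\Delta(y).
$$
So $b\in V_h$, a contradiction. In view of \eqref{basic}, $\Delta$ is linear.

{\it The product rule.} The map
$$
B(u,v)=\Delta(uv)-\Delta(u)v-u\Delta(v)
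$$
is now bilinear. By \eqref{basic} we have $B(u,1)=0$ and $B(u,u)=0$, whence
$B(u,v)=-B(v,u)$. Suppose that $b=B(x,y)\ne0$, take $h$ from the Lemma, and
write $y=\lambda1+ch+hd$. Then
$$
b=B(x,ch)-B(hd,x).
$$
Formula \eqref{exact} shows that $\Delta(ch)\in c\Delta(h)+Mh$ and
$\Delta(hd)\in\Delta(h)d+hM$. Together with \eqref{key}, this yields
$$
x\Delta(ch)\equiv xc\Delta(h)\equiv\Delta(xch),\qquad
\Delta(hd)x\equiv\Delta(h)dx\equiv\Delta(hdx).
$$
The remaining terms $\Delta(x)ch$ and $hd\Delta(x)$ lie in $V_h$. Hence
$B(x,ch)$ and $B(hd,x)$ lie in $V_h$, and so does $b$, again a contradiction.
Thus $B=0$ and $\Delta$ is a derivation. $\triangleright$

\medskip

{\it Remark.} The proof of the Theorem works in every unital complex algebra for
which the Lemma holds. With two textbook facts, not needed above, it therefore
also recovers the result of \cite{HLL,TX} on 2-local derivations of a
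$C^*$-algebra $A$. We may assume $A$ unital, since otherwise
$x+\lambda1\mapsto\Delta(x)$ is a 2-local derivation of the unitization.

To verify the Lemma in $A$, choose a pure state $\varphi$ with
$\varphi(b)\ne0$. By Kadison's result \cite[3.13.6]{P}, $\ker\varphi=L+L^*$,
where $L=\{l\in A:\varphi(l^*l)=0\}$. So $x=\varphi(x)1+l_1+l_2^*$ and
$y=\varphi(y)1+l_3+l_4^*$ with $l_i\in L$. Put $a=\sum_i l_i^*l_i$ and
$h=a^{1/4}$. Since $l^*l\le a$ implies $l\in Aa^{1/4}$ \cite[1.4.5]{P}, we have
$x,y\in\mathbb{C}1+V_h$. By the Cauchy--Schwarz inequality, $\varphi(h^4)=0$
forces $\varphi(h^2)=0$ and then $\varphi(V_h)=\{0\}$. Hence $b\notin V_h$.

\end{document}
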